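\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\maj}{\mathrm{maj}}
\newcommand{\ul}{\underline{u}}
\newcommand{\vl}{\underline{v}}
\newcommand{\uh}{\overline{u}}
\newcommand{\vh}{\overline{v}}

\title{Learning from Viral Information:\\ Asymmetric Equilibria and Known Positions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the model of Dasaratha and He, rational agents endorse signals drawn from a feed that favors popular signals. Misleading steady states appear exactly when the weight on popularity reaches a critical value. That theorem considers only symmetric equilibria and assumes that agents know nothing about their positions. We show that either restriction can be removed, with the same critical value. With hidden positions, the majority rule is the only Bayesian Nash equilibrium of a large society below the critical value. At or above it, every equilibrium misleads a non-vanishing expected fraction of agents. With arbitrary information about positions, including exact knowledge, state-symmetric equilibria converge to an informative steady state below the critical value. At or above it, they stay misleading forever with positive probability. The two restrictions cannot be removed together: we construct an asymmetric equilibrium below the critical value in which accuracy oscillates forever.
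\end{abstract}

\section{Introduction}

A news feed that favors popular stories passes on what earlier users knew, and it also passes on their mistakes. \citet{DH}, henceforth DH, study this trade-off with rational agents. Each agent sees a private signal and a sample of earlier signals, and endorses the sampled signals she believes to be true. Endorsed signals are more likely to be sampled again, to a degree set by a \emph{virality weight} $\lambda$. The main theorem of DH identifies a critical weight $\lambda^*$. Below it, agents follow the majority of their sample and the feed becomes informative. At or above it, the feed may settle in a \emph{misleading} steady state, where most sampled signals are false.

That theorem rests on two restrictions, both of which DH point out. First, all agents must use the same strategy, and the strategy must treat the two states alike. DH argue informally that other equilibria would be hard to construct, but do not rule them out. Second, agents must know nothing about their positions in the sequence. DH note that with known positions it is unclear whether the process even converges. In addition, the theorem describes the process generated by a \emph{limit} of equilibrium strategies. Steady states are discontinuous in the strategy, so this does not by itself bound how often large finite societies are misled.

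Is $\lambda^*$ a feature of the sampling rule, or of these restrictions? We give three results.

Theorem~\ref{thm:hidden} keeps positions hidden and drops all symmetry requirements. Below $\lambda^*$, the majority rule is the unique Bayesian Nash equilibrium of every large society. At or above $\lambda^*$, the expected fraction of agents who face a misleading feed is bounded away from zero, uniformly over large societies and over all their equilibria. Both conclusions hold for all priors close enough to one half.

Theorem~\ref{thm:general} lets agents have arbitrary information about their positions. It requires only that each agent treat the two states alike. Below $\lambda^*$, all but finitely many agents use the majority rule, and the feed converges almost surely to the informative steady state. At or above $\lambda^*$, the feed is eventually misleading forever with positive probability. When positions are known exactly, the equilibrium is generically unique, so the symmetry requirement then excludes nothing.

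The natural common generalization would cover every equilibrium under every kind of information about positions. Proposition~\ref{prop:cycle} shows that it is false. With partial information about positions, there is an asymmetric equilibrium below $\lambda^*$ in which the feed alternates forever between informative and misleading.

The main new tool is a comparison between a best response and the majority rule at the \emph{least accurate} feed that an agent considers possible in each state. In at least one state, the best response does as well there as the majority rule. This holds whatever probabilities the agent assigns to more accurate feeds, which matters because those probabilities cannot be computed in closed form.

\subsection{Related Literature}

The model, the critical weight and the role of the majority rule are all due to DH. We also use their line of argument above the threshold: if nobody is misled then agents follow the majority, and following the majority misleads. Their analysis of best responses pairs each sample with its mirror image and uses one strategy for all periods. We replace these steps. We know of no earlier result on this model that removes either restriction.

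The model descends from \citet{B92} and \citet{BHW}. \citet{BF} study learning from random samples of actions, and we borrow their device of comparing a best response with imitation of a randomly chosen observation. \citet{MR} allow arbitrary beliefs about positions when agents sample past actions, and show that complete learning with unbounded signals is robust to these beliefs. Here learning is never complete, and the question is where a threshold lies.

Our dynamic lemmas are versions of results on generalized urns by \citet{HLS} and \citet{P91}, which DH adapted to this model. Our comparison lemma builds on the Neyman--Pearson argument and on monotone likelihood ratios \citep{KR}. The counterexample pools a few early agents with many later ones. Hiding positions to obtain obedience in this way is familiar from \citet{GS} and \citet{KMP}.

\section{Model}

The state is $\omega\in\{-1,1\}$, with prior $p=\PP[\omega=1]$. We take $p=1/2$ unless stated otherwise. Fix a precision $q\in(1/2,1)$, integers $0<C<K$, and a virality weight $\lambda\in(0,1]$. A pool starts with $n_0\ge K$ seed signals in $\{-1,1\}$, each with a positive popularity score. Given $\omega$, the seeds and their scores are i.i.d., with a law that is invariant under relabeling the states.

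Agents act one at a time. The agent in position $t$ receives a conditionally independent private signal $s_t$, equal to $\omega$ with probability $q$. She also sees the realizations of $K$ independent draws from the pool. Each draw is proportional to popularity with probability $\lambda$ and uniform otherwise. She endorses $C$ of the $K$ draws and earns one unit for each endorsed draw that equals $\omega$. Each endorsement adds one to the score of the signal drawn. Her own signal then joins the pool with score one.

After $t$ agents have acted, let $x(t)$ be the share of total popularity held by correct signals, and let $z(t)$ be the fraction of signals that are correct. The next agent's draws are each correct with probability
\[
r_t=\lambda x(t)+(1-\lambda)z(t),
\]
the \emph{sampling accuracy}. Since $z(t)\to q$, the sequence $r_t$ converges exactly when the viral accuracy $x(t)$ does.

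\subsection{Information about Positions}

Agent $i$ acts in position $t(i)$. The order is independent of the state, the signals and the sampling. Each agent knows her own index and the law of the order. We consider two settings.
\begin{enumerate}
\item \textbf{Hidden positions.} There are $n$ agents and the order is uniformly random. This is the setting of DH.
\item \textbf{General arrivals.} The agents are $i=1,2,\dots$, and $i\mapsto t(i)$ is a random bijection of the positive integers with an arbitrary law.
\end{enumerate}
General arrivals include \emph{known positions}, $t(i)=i$. They also include agents who know only the day on which they arrive, or a noisy arrival time. With known positions, a finite society is an initial segment of the infinite one, because an agent's payoff does not depend on her successors.

\subsection{Strategies and Equilibrium}

An agent who samples $k$ positive signals must endorse between $L_k=\max\{0,C+k-K\}$ and $U_k=\min\{k,C\}$ positive signals. A strategy $\sigma$ gives a distribution $\sigma(k,s)$ over these numbers for each count $k$ and private signal $s$. It is \emph{state-symmetric} if $\sigma(k,s)(j)=\sigma(K-k,-s)(C-j)$ for all $k,s,j$. The \emph{majority rule} chooses $U_k$ if $k>K/2$, or if $k=K/2$ and $s=1$. Otherwise it chooses $L_k$.

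There is a choice to make only when $1\le k\le K-1$, and then $\Delta_k:=U_k-L_k\ge1$. We call such a pair $o=(k,s)$ an \emph{observation}. Write the expected number of positive endorsements at $o$ as $L_k+\Delta_k a_o$, with $a_o\in[0,1]$. The vector $a$ is the \emph{rule} of the strategy, and $a^{\maj}$ denotes the majority rule.

Equilibrium means Bayesian Nash equilibrium (BNE). Different agents may use different strategies. An equilibrium is state-symmetric if every agent's strategy is.

\begin{defn}
With hidden positions, a \emph{limit equilibrium} is a limit of population-average strategies along a sequence of BNE with $n\to\infty$ and $p\to1/2$.
\end{defn}

DH use this notion with $p=1/2$ and only for \emph{symmetric BNE}, in which all agents use one state-symmetric strategy.

\section{Steady States and Equilibrium Outcomes}

\subsection{Drift and the Critical Virality Weight}

Let $\alpha=\lambda C/(1+C)$ and $\beta=1-\alpha$. Let $A^\omega_a(r)$ be the expected fraction of an agent's endorsements that are correct, given state $\omega$, rule $a$ and sampling accuracy $r$. The \emph{drift} is the polynomial
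\[
F^\omega_a(r)=\beta q+\alpha A^\omega_a(r)-r=\beta(q-r)+\alpha\bigl(A^\omega_a(r)-r\bigr).
\]
An agent in position $t$ changes sampling accuracy by about $F_a^\omega(r_{t-1})/t$ on average. We write the superscripts as $+$ and $-$. For the majority rule these functions do not depend on the state, and we write $A$ and $F$.

A \emph{steady state} of a strategy is a point to which $r_t$ converges with positive probability when an infinite sequence of agents uses that strategy. It is \emph{strictly misleading} if it is below $1/2$.

\begin{defn}
The \emph{critical virality weight} $\lambda^*$ is the infimum of the weights $\lambda\le 1$ for which $F$ has a zero in $[0,1/2]$. If there are none, $\lambda^*=\infty$.
\end{defn}

This is the critical weight of DH. Their inflow accuracy function $\phi$ for the majority rule satisfies $F(\lambda x+(1-\lambda)q)=\lambda(\phi(x)-x)$, and their Lemma 1 shows that a fixed point $x$ is at most $1/2$ exactly when its sampling accuracy is. The following facts are contained in their analysis. We include a short proof in the Appendix.

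\begin{lem}\label{lem:shape}
(a) $A$ is concave on $[1/2,1]$, and $A(r)>r$ on $(1/2,1)$.

(b) $F$ has a unique zero $\bar r$ in $[1/2,1]$. It satisfies $q<\bar r<1$. Moreover, $F$ is positive on $[1/2,\bar r)$ and strictly decreasing on $[\bar r,1]$.

(c) On $[0,1/2]$, $F$ is positive if $\lambda<\lambda^*$, is nonnegative if $\lambda=\lambda^*$, and has a zero if $\lambda\ge\lambda^*$.
\end{lem}

For $\lambda\ge\lambda^*$, let $\hat r<1/2$ be the largest zero of $F$ in $[0,1/2]$.

Theorem 2 of DH concerns limits of symmetric BNE with hidden positions. For $\lambda\le\lambda^*$ the only such limit is the majority rule, and for $\lambda<\lambda^*$ its only steady state is $\bar r$. For $\lambda\ge\lambda^*$ every such limit has a strictly misleading steady state.

\subsection{All Equilibria with Hidden Positions}

\begin{thm}\label{thm:hidden}
Suppose positions are hidden, and allow all BNE.

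(a) If $\lambda<\lambda^*$, there are $N$ and $\epsilon>0$ such that, whenever $n\ge N$ and $|p-1/2|\le\epsilon$, the unique BNE is for every agent to use the majority rule. Its only steady state is $\bar r$.

(b) If $\lambda\le\lambda^*$, the majority rule is the unique limit equilibrium.

(c) If $\lambda\ge\lambda^*$, every limit equilibrium has a strictly misleading steady state in at least one state of nature. Moreover, for each $\theta\in(\hat r,1/2)$ there are $N$ and $c,\epsilon>0$ such that every BNE with $n\ge N$ and $|p-1/2|\le\epsilon$ satisfies
\begin{equation}\label{eq:fraction}
\frac1n\sum_{t=1}^n\PP[r_{t-1}<\theta]\ge c .
\end{equation}
\end{thm}

The theorem contains Theorem 2 of DH. Part (a) shows that below the threshold large societies have no asymmetric equilibria at all. Inequality \eqref{eq:fraction} concerns the finite societies themselves. It says that no choice of equilibria, even one that assigns different roles to different agents, makes the expected share of misled agents vanish. The location is also informative: the feed is, up to an arbitrarily small margin, at least as wrong as the misleading point $\hat r$ of the majority rule.

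\subsection{Arbitrary Information about Positions}

When agents know something about their positions, behavior changes over time. Agents who fear a misleading feed can rely on their private signals, and this pushes accuracy up. They might therefore correct a misleading feed before later agents return to the majority rule. The next theorem shows that this never removes the risk.

\begin{thm}\label{thm:general}
Under general arrivals, a state-symmetric equilibrium exists. In every such equilibrium, and in each state of nature, the following hold.

(a) If $\lambda<\lambda^*$, all but finitely many agents use the majority rule, and $r_t\to\bar r$ almost surely.

(b) If $\lambda\ge\lambda^*$, then almost surely either
\[
\limsup_{t\to\infty} r_t\le\hat r<1/2\qquad\text{or}\qquad\liminf_{t\to\infty} r_t>1/2 .
\]
The first alternative has positive probability.
\end{thm}

With known positions, asymmetry can arise only from the way an indifferent agent breaks a tie. Ties are exceptional.

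\begin{cor}\label{cor:known}
Suppose positions are known, and fix $K$, $C$, $\lambda$ and $n_0$. Suppose either that the seeds are signals of precision $q$ with score one, or that their law does not depend on $q$ and gives both realizations positive probability in each state. Then for all but countably many $q$ the equilibrium is unique, and Theorem~\ref{thm:general} applies to it.
\end{cor}

\subsection{Removing Both Restrictions}

\begin{prop}\label{prop:cycle}
Let $K=3$, $C=1$, $q=0.6$ and $\lambda=1$. Then $\lambda<\lambda^*=\infty$. There is an arrival law with a pure-strategy equilibrium in which, almost surely in each state,
\[
\liminf_{t\to\infty} r_t<0.46\qquad\text{and}\qquad\limsup_{t\to\infty} r_t>0.75 .
\]
\end{prop}

If earlier agents lean toward negative signals, a positive signal in the feed is strong evidence, so it is optimal to lean toward positive signals. With hidden positions this negative feedback eliminates the bias. In the example, most agents in each phase believe that they are probably at the end of the next phase, which has the opposite bias. The same feedback then sustains a cycle.

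\section{Overview of Techniques}

\subsection{Comparing Best Responses with the Majority Rule}

An agent's beliefs consist of two distributions $\mu$ and $\nu$ of sampling accuracy, one for each state. They need not be equal, and her posterior need not increase with the number of positive signals she samples. Let $\ul$ and $\vl$ be the lowest points of their supports.

Compare her likelihood ratio with that of an agent who is certain that accuracy is $\ul$ in state $1$ and $\vl$ in state $-1$. The quotient of the two ratios does increase with the number of positive signals. A Neyman--Pearson argument then gives a weight $m>0$ such that her best response $a$ satisfies
\[
m\bigl[F_a^+(\ul)-F(\ul)\bigr]+\bigl[F_a^-(\vl)-F(\vl)\bigr]\ge0 .
\]

\subsection{Hidden Positions}

In a large society almost all agents share the same beliefs. Their average rule cannot have positive drift at the bottom of either support. If $F$ is positive below $\bar r$, the comparison therefore forces one of the two distributions to lie at or above $\bar r$. We then show that the other distribution lies at or below $\bar r$, but not so far below that a private signal could overturn a sample majority. This leaves only the majority rule.

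\subsection{General Arrivals}

With state symmetry the two brackets above are equal. Let $w$ be the greatest almost-sure lower bound on long-run accuracy. Late agents believe that accuracy is essentially at least $w$, so their drift at $w$ is asymptotically at least $F(w)$. If $F(w)>0$, the bound $w$ could be raised. Hence $w$ is at least $\bar r$ or at most $\hat r$. In the first case late agents follow the majority, and for $\lambda\ge\lambda^*$ this contradicts $w\ge\bar r$. The argument never requires strategies to converge.

\section{Concluding Discussion}

The critical virality weight survives either arbitrary equilibrium selection or arbitrary information about positions, though not both. Several questions remain open. We do not characterize equilibrium strategies above $\lambda^*$, and the constants in Theorem~\ref{thm:hidden} are not explicit. Theorem~\ref{thm:general}(b) shows that the feed settles on one side of $1/2$, but not that it converges. Finally, with known positions, our results do not cover asymmetric tie-breaking at the countably many exceptional precisions in Corollary~\ref{cor:known}.

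\appendix
\section{Proofs}

Throughout, $P_k(r)=\binom Kk r^k(1-r)^{K-k}$ and $\Lambda=q/(1-q)$. For every rule $a$ we have $F^\omega_a(0)=\beta q>0$ and $F^\omega_a(1)=-\beta(1-q)<0$. The drifts of all rules share a common Lipschitz constant.

\begin{proof}[Proof of Lemma~\ref{lem:shape}]
(a) Let $M_k=\mathbf 1\{k>K/2\}+q\mathbf 1\{k=K/2\}$. Given $k$ correct draws, the expected number of correct endorsements under the majority rule is
\[
CM_k\ \text{ if } C\le K/2,\qquad (K-C)M_k+(k-K+C)^+-(k-C)^+\ \text{ if } C>K/2 .
\]
The derivative of $\sum_kP_k(r)M_k$ is a positive multiple of $(r(1-r))^{(K-1)/2}$ for odd $K$, and of $(r(1-r))^{K/2-1}(q(1-r)+(1-q)r)$ for even $K$. Both decrease on $[1/2,1]$. When $C>K/2$, the second derivative of $\sum_kP_k(r)[(k-K+C)^+-(k-C)^+]$ is a positive multiple of
\[
r^{K-C-1}(1-r)^{C-1}-r^{C-1}(1-r)^{K-C-1},
\]
which is nonpositive on $[1/2,1]$. So $A$ is concave there.

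Pairing $k$ with $K-k$ gives $A(1/2)\ge1/2$, and $A(1)=1$. By concavity, either $A(r)>r$ on $(1/2,1)$ or $A(r)\equiv r$. The latter would require $Ck/K$ correct endorsements on average for every $k$, which fails at $k=K-1$.

(b) By (a), $F$ is concave on $[1/2,1]$ and positive on $[1/2,q]$. Also $F(1)<0$. The claims follow.

(c) Write $F(r)=q-r-\alpha(q-A(r))$, where $A$ does not depend on $\lambda$. If $r\le1/2$ and $F(r)\le0$, then $q>A(r)$, so $F(r)$ decreases in $\lambda$. Thus $\min_{[0,1/2]}F$ is continuous in $\lambda$, is positive at $\lambda=0$, and stays nonpositive once it is nonpositive. As $F(0)>0$, this minimum is nonpositive exactly when $F$ has a zero in $[0,1/2]$.
\end{proof}

\subsection{Dynamics}

Let $e_t$ be the number of correct endorsements in position $t$, and set
\[
Y_t=\beta\mathbf 1\{s_t=\omega\}+\alpha e_t/C\in[0,1],\qquad R_t=\frac1t\sum_{j\le t}Y_j .
\]
Without seeds we would have $r_t=R_t$. With seeds, $|r_t-R_t|\le\min\{1,B/t\}$, where the finite random variable $B$ is $n_0$ plus the total initial score. The law of large numbers gives, almost surely,
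\begin{equation}\label{eq:range}
\beta q\le\liminf r_t\le\limsup r_t\le1-\beta(1-q).
\end{equation}

In this subsection we condition on the state and the order. Let $F_t$ be the drift of the rule used in position $t$. Then $D_t=Y_t-r_{t-1}-F_t(r_{t-1})$ is a martingale difference with $|D_t|\le1$. Summing $R_j-R_{j-1}=(Y_j-R_{j-1})/j$ gives, for $1\le t<t'$,
\begin{equation}\label{eq:sa}
\Bigl|r_{t'}-r_t-\sum_{j=t+1}^{t'}\frac{F_j(r_{j-1})}{j}\Bigr|\le\frac{3B}{t}+\xi_t,
\qquad \xi_t:=\sup_{t''>t}\Bigl|\sum_{j=t+1}^{t''}\frac{D_j}{j}\Bigr| .
\end{equation}
Since $\sum_{j>t}j^{-2}\le1/t$, the maximal Azuma--Hoeffding inequality gives
\begin{equation}\label{eq:azuma}
\PP[\xi_t>t^{-1/3}\mid\text{history through }t]\le2\exp(-t^{1/3}/2).
\end{equation}
In particular, $\xi_t\to0$ almost surely.

\begin{lem}\label{lem:drift}
Let $0\le c<d\le1$ and $\epsilon>0$. Suppose $F_t\ge\epsilon$ on $[c,d]$ for all large $t$, or $F_t\le-\epsilon$ on $[c,d]$ for all large $t$. Then almost surely $\limsup r_t\le c$ or $\liminf r_t\ge d$.

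If all agents from some position on use one rule $a$, then $r_t$ converges almost surely to a zero of $F_a^\omega$.
\end{lem}

\begin{proof}
Consider positive drift; the other case is symmetric. Fix $\eta>0$. By \eqref{eq:sa}, almost surely, for all large $t<t'$ with $r_t,\dots,r_{t'-1}\in[c,d]$,
\[
r_{t'}-r_t\ge\epsilon\sum_{j=t+1}^{t'}1/j-\eta .
\]
Also $r_{t+1}-r_t\to0$. Hence each nondegenerate subinterval of $[c,d]$ is crossed downward only finitely often. If $\limsup r_t>c$ and $\liminf r_t<d$, then $r_t$ must therefore converge to a point of $(c,d)$. This contradicts the display, because the harmonic series diverges.

For the last claim, $F_a^\omega$ has finitely many zeros. Apply the first claim to every interval with rational endpoints that contains none of them, and use \eqref{eq:range}.
\end{proof}

The next lemma is a version of Theorem 1 of DH and of the touchpoint theorem of \citet{P91}. It allows arbitrary early behavior.

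\begin{lem}\label{lem:trap}
Suppose all agents from some position on use rule $a$, and write $G=F_a^\omega$. Let $w\in(0,1)$ satisfy either $G(w)<0$ or $G(w)=0\le G'(w)$. Then with positive probability $r_t<w$ for all large $t$. In particular, this holds for $a=a^{\maj}$ and $w=\hat r$ when $\lambda\ge\lambda^*$.
\end{lem}

\begin{proof}
There is $\kappa>0$ with $G(w-d)\le\kappa d^2$ for all $d\in[0,w]$. Fix $B_0$ with $\PP[B\le B_0]>0$, and let $T$ be large. With positive probability, $B\le B_0$, the first $T$ private signals are wrong, and the agents in positions $2,\dots,T$ draw only wrong signals. On this event $r_T\le(1+B_0)/T\le w-2T^{-1/4}$. Given this event, \eqref{eq:azuma} shows that with probability at least $1/2$ we have $\xi_t\le t^{-1/3}$ for all $t\ge T$.

We claim that then $r_t\le w-t^{-1/4}$ for all $t\ge T$. Otherwise, let $t'$ be the first violation, and let $t\in[T,t')$ be the last earlier time with $r_t\le w-2t^{-1/4}$. Then $r_{t'}-r_t>t^{-1/4}$. For $t<j<t'$ we have $0\le w-r_j\le2j^{-1/4}$, so $G(r_j)\le4\kappa j^{-1/2}$. Since $G\le1$, \eqref{eq:sa} gives
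\[
r_{t'}-r_t\le(1+3B_0)t^{-1}+8\kappa t^{-1/2}+t^{-1/3}<t^{-1/4}
\]
when $T$ is large. This is a contradiction.

Finally, $F(\hat r)=0$ and $F>0$ on $(\hat r,1/2]$, so $F'(\hat r)\ge0$.
\end{proof}

\subsection{Best Responses}

For an observation $o=(k,s)$, define
\[
f_o(u)=\frac{\alpha\Delta_k}{C}P_k(u)\,\PP[s\mid\omega=1],\qquad
g_o(v)=\frac{\alpha\Delta_k}{C}P_k(1-v)\,\PP[s\mid\omega=-1].
\]
For any two rules $a$ and $b$,
\begin{equation}\label{eq:diff}
F_a^+(u)-F_b^+(u)=\sum_o(a_o-b_o)f_o(u),\qquad
F_a^-(v)-F_b^-(v)=-\sum_o(a_o-b_o)g_o(v).
\end{equation}
Let $\mu^i$ and $\nu^i$ be the laws of $r_{t(i)-1}$ given $\omega=1$ and $\omega=-1$. They do not depend on agent $i$'s own strategy. A rule $a$ is a \emph{best response} to beliefs $(\mu,\nu)$ if, for every $o$,
\begin{equation}\label{eq:br}
a_o\Gamma_o\ge0\ge(1-a_o)\Gamma_o,\qquad\text{where }\ \Gamma_o=p\int f_o\,d\mu-(1-p)\int g_o\,d\nu .
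\end{equation}
A profile is an equilibrium exactly when each agent's rule is a best response to her beliefs. In the rest of this subsection $p=1/2$.

Since $f_o(r)/g_o(r)=\Lambda^s(r/(1-r))^{2k-K}$, we have the following fact.
\begin{quote}
(S) If $\mu=\nu$ is supported in $(q,1)$, then $\Gamma_o>0$ where $a^{\maj}_o=1$ and $\Gamma_o<0$ where $a^{\maj}_o=0$.
\end{quote}

Order the observations by $(k,-1)<(k,1)<(k+1,-1)$. A \emph{cutoff rule} equals $0$ below some observation, equals $1$ above it, and takes any value in $[0,1]$ at it. The cutoff rules form a continuous increasing path from the rule $0$ to the rule $1$. This path contains $a^{\maj}$.

\begin{lem}\label{lem:compare}
Let $\mu$ and $\nu$ have compact supports in $(0,1)$, and let $a$ be a best response to them. Let $0<u\le\min\operatorname{supp}\mu$ and $0<v\le\min\operatorname{supp}\nu$. For every cutoff rule $b$ there is $m>0$ such that
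\begin{equation}\label{eq:compare}
m\bigl[F_a^+(u)-F_b^+(u)\bigr]+\bigl[F_a^-(v)-F_b^-(v)\bigr]\ge0 .
\end{equation}
If equality holds and $(\mu,\nu)\ne(\delta_u,\delta_v)$, then $a$ and $b$ differ in at most one coordinate.
\end{lem}

\begin{proof}
Put
\[
m_k=\frac{\int P_k(u')/P_k(u)\,d\mu(u')}{\int P_k(1-v')/P_k(1-v)\,d\nu(v')} .
\]
The numerator is nondecreasing in $k$ because $u'\ge u$. The denominator is nonincreasing because $v'\ge v$. So $m_k$ is nondecreasing, and it is strictly increasing unless $(\mu,\nu)=(\delta_u,\delta_v)$. At $o=(k,s)$, the number $\Gamma_o$ has the sign of $m_kf_o(u)-g_o(v)$.

Let $j$ be the sample count at the cutoff of $b$, and take $m=m_j$. By \eqref{eq:diff}, the left side of \eqref{eq:compare} is
\[
\sum_o(a_o-b_o)\bigl(mf_o(u)-g_o(v)\bigr).
\]
If $a_o>b_o$, then $k\le j$ and $a_o>0$, so $mf_o(u)\ge m_kf_o(u)\ge g_o(v)$. If $a_o<b_o$, then $k\ge j$ and $a_o<1$, so $mf_o(u)\le m_kf_o(u)\le g_o(v)$. Hence every term is nonnegative.

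Suppose all terms vanish and $m_k$ is strictly increasing. Then $a_o=b_o$ whenever $k\ne j$. At $k=j$, the equation $mf_o(u)=g_o(v)$ holds for at most one value of $s$.
\end{proof}

Write $\ul,\uh$ for the least and greatest points of the support of $\mu$, and $\vl,\vh$ for those of $\nu$. Call $(a,\mu,\nu)$ \emph{consistent} if $a$ is a best response to $(\mu,\nu)$ and
\begin{equation}\label{eq:consistent}
F_a^+(\ul)\le0\le F_a^+(\uh),\qquad F_a^-(\vl)\le0\le F_a^-(\vh).
\end{equation}
These inequalities force both supports to lie in $(0,1)$.

\begin{lem}\label{lem:rigid}
If $(a,\mu,\nu)$ is consistent and $a\ne a^{\maj}$, then some $w\in\{\ul,\vl\}$ satisfies $w<1/2$ and $F(w)<0$.
\end{lem}

\begin{proof}
Since $F>0$ on $[1/2,\bar r)$, it suffices to show that $a=a^{\maj}$ in the following two cases.

\medskip\noindent\textbf{Case 1:} $\ul,\vl<\bar r$ and $F(\ul),F(\vl)\ge0$.

Apply Lemma~\ref{lem:compare} with $u=\ul$, $v=\vl$ and $b=a^{\maj}$. Both brackets are nonpositive by \eqref{eq:consistent}, so both vanish. Thus $F_a^+(\ul)=F(\ul)=0$ and $F_a^-(\vl)=F(\vl)=0$. It follows that $\ul,\vl<1/2<q$, and hence $A_a^+(\ul)<\ul$ and $A_a^-(\vl)<\vl$.

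If $\mu$ and $\nu$ were both point masses, $a$ would therefore earn less than endorsing $C$ draws at random. So they are not, and $a$ differs from $a^{\maj}$ in at most one coordinate. Now $F_a^+(\ul)=F(\ul)$ and \eqref{eq:diff} give $a=a^{\maj}$.

\medskip\noindent\textbf{Case 2:} $\max\{\ul,\vl\}\ge\bar r$. Relabeling the states if necessary, assume $\vl\ge\bar r$.

\smallskip\noindent\textbf{Step 1:} $\uh\le\bar r$.

Suppose $\uh>\bar r$. Then $\uh,\vh>q$, so $P_k(\uh)/P_k(1-\vh)$ grows by a factor greater than $\Lambda^2$ when $k$ rises by one. Hence $f_o(\uh)/g_o(\vh)$ is increasing in $o$. Choose $m>0$ such that $mf_o(\uh)-g_o(\vh)$ is nonnegative where $a_o^{\maj}=1$ and nonpositive elsewhere. By \eqref{eq:diff},
\[
m\bigl[F_a^+(\uh)-F(\uh)\bigr]+\bigl[F_a^-(\vh)-F(\vh)\bigr]\le0 .
\]
But \eqref{eq:consistent} and Lemma~\ref{lem:shape}(b) make the first bracket positive and the second nonnegative. This is a contradiction.

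\smallskip\noindent\textbf{Step 2:} Some cutoff rule $b\le a^{\maj}$ has $F_b^+(\ul)\le0$ and $F_b^-(\vl)\le0$.

If $F(\ul)\le0$, take $b=a^{\maj}$. Otherwise $F_0^+(\ul)\le F_a^+(\ul)\le0<F(\ul)$, where the subscript $0$ denotes the zero rule. By continuity, some cutoff rule $b\le a^{\maj}$ has $F_b^+(\ul)=F_a^+(\ul)$. Lemma~\ref{lem:compare} then gives $F_b^-(\vl)\le F_a^-(\vl)\le0$.

\smallskip\noindent\textbf{Step 3:} $\ul\ge\Lambda(1-\vl)$.

Write $u=\ul$ and $y=1-\vl\le1-\bar r$. Let $c_k$ be the expected number of positive endorsements under $b$ in state $-1$, given $k$ positive draws. Let $H(r)=\frac1C\sum_kP_k(r)c_k=1-A_b^-(1-r)$. Since $b_{k,1}\ge b_{k,-1}$, we have $A_b^+\ge H$. So Step 2 gives
\begin{equation}\label{eq:two}
u\ge\beta q+\alpha H(u),\qquad y\le\beta(1-q)+\alpha H(y).
\end{equation}
Let $H^{\maj}(r)=1-A(1-r)$. Because $b\le a^{\maj}$, the difference $H^{\maj}-H$ is a nonnegative combination of the $P_k$ with $k\ge K/2$. It is therefore nonnegative and nondecreasing on $[0,1/2]$.

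We first show that $u>y$. If $u\le y$, then $1-u\ge1-y\ge\bar r$, and $F$ is decreasing there. Hence
\[
\alpha\bigl(H(y)-H(u)\bigr)\le\alpha\bigl(H^{\maj}(y)-H^{\maj}(u)\bigr)=F(1-u)-F(1-y)+y-u\le y-u .
\]
By \eqref{eq:two} the left side is at least $y-u+\beta(2q-1)$, a contradiction.

Next put $\gamma=H(y)/y$. By Lemma~\ref{lem:shape}(a), $\gamma\le H^{\maj}(y)/y<1$. Let $d_k=c_k-\gamma Ck/K$, so that $d_0=0$ and $\sum_kP_k(y)d_k=0$. Let $j$ be the sample count at the cutoff of $b$. For $1\le k\le j$ the ratio $c_k/k$ is nondecreasing, since $L_k/k$ is nondecreasing, $c_k=L_k$ for $k<j$, and $c_j\ge L_j$. For $k>j$ we have $c_k/k=U_k/k\ge C/K$, so $d_k>0$. Thus there is $k_0$ such that $d_k\le0$ for $k<k_0$ and $d_k\ge0$ for $k\ge k_0$. As $P_k(u)/P_k(y)$ is increasing in $k$,
\[
C\bigl(H(u)-\gamma u\bigr)=\sum_kP_k(u)d_k\ge\frac{P_{k_0}(u)}{P_{k_0}(y)}\sum_kP_k(y)d_k=0 .
\]
Now \eqref{eq:two} yields $(1-\alpha\gamma)u\ge\beta q$ and $(1-\alpha\gamma)y\le\beta(1-q)$. So $u/y\ge\Lambda$.

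\smallskip\noindent\textbf{Step 4:} $a=a^{\maj}$.

Take any $u'\in\operatorname{supp}\mu$ and $v'\in\operatorname{supp}\nu$, and let $y'=1-v'$. By Steps 1 and 3, $\Lambda y'\le u'\le\bar r\le1-y'$. Hence $u'(1-u')\ge y'(1-y')$. Equality holds only if $u'=1-y'=\bar r$, and then $u'/y'>\Lambda$. Therefore
\[
\frac{P_k(u')}{P_k(y')}=\Bigl(\frac{u'}{y'}\Bigr)^{2k-K}\Bigl(\frac{u'(1-u')}{y'(1-y')}\Bigr)^{K-k}
\]
exceeds $\Lambda$ for $K/2<k<K$, and is at least $1$ for $k=K/2$. Integrating, $\Gamma_o>0$ wherever $a^{\maj}_o=1$. So $a\ge a^{\maj}$. Finally,
\[
0\le F_a^-(\vh)=F(\vh)-\sum_o(a_o-a_o^{\maj})g_o(\vh)
\]
and $F(\vh)\le0$, which forces $a=a^{\maj}$.
\end{proof}

\subsection{Hidden Positions}

Consider any sequence of BNE with $n\to\infty$ and $p\to1/2$. Let $a^i$ be agent $i$'s rule, and let $(a_n,\mu_n,\nu_n)$ be the average of $(a^i,\mu^i,\nu^i)$ over $i$. Thus $\mu_n$ and $\nu_n$ are the laws of sampling accuracy at a uniformly drawn position. By compactness we may pass to a subsequence along which this triple converges, weakly for the measures, to some $(a,\mu,\nu)$.

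\begin{lem}\label{lem:limit}
The triple $(a,\mu,\nu)$ is consistent. If $\mu=\nu=\delta_{\bar r}$, then far enough along the subsequence every agent uses the majority rule.
\end{lem}

\begin{proof}
Condition on either state, and let $i(t)$ be the agent in position $t$. Take numbers $c^1,\dots,c^n\in[0,1]$ with mean $\bar c$. Given the history before $t$, including who has acted, the expectation of $c^{i(t)}$ is the mean of $c^i$ over the $n-t+1$ remaining agents. These agents form a uniformly random subset, so this mean has expectation $\bar c$ and variance at most $1/(n-t+1)$. Hence, for any $W_t\in[-1,1]$ determined by the history before $t$,
\begin{equation}\label{eq:mix}
\Bigl|\frac1n\sum_{t=1}^n\E\bigl[(c^{i(t)}-\bar c)W_t\bigr]\Bigr|\le\frac1n\sum_{t=1}^n(n-t+1)^{-1/2}\le\frac2{\sqrt n}.
\end{equation}

\emph{Best response.} Average \eqref{eq:br} over agents. We have
\[
\frac1n\sum_ia^i_o\int f_o\,d\mu^i=\frac1n\sum_t\E\bigl[a_o^{i(t)}f_o(r_{t-1})\mid\omega=1\bigr],
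\]
which tends to $a_o\int f_o\,d\mu$ by \eqref{eq:mix}. The other terms are handled in the same way. So $a$ is a best response to $(\mu,\nu)$ under the prior $1/2$.

\emph{Endpoints.} Condition on $\omega=1$, and let $\varphi\ge0$ be smooth. By Taylor's theorem, for $t\ge2$,
\[
t\varphi(R_t)-(t-1)\varphi(R_{t-1})=\varphi(R_{t-1})+\varphi'(R_{t-1})(Y_t-R_{t-1})+O(1/t).
\]
Replacing $R_{t-1}$ by $r_{t-1}$ on the right adds an error of order $\min\{1,B/(t-1)\}$, whose expectation tends to zero. Given the history and $i(t)$, the mean of $Y_t-r_{t-1}$ is $F^+_{a^{i(t)}}(r_{t-1})$, which is affine in the rule. Sum over $t$, take expectations, divide by $n$, and use \eqref{eq:mix} and $\varphi(R_n)\ge0$. In the limit,
\[
\int(\varphi+\varphi'F_a^+)\,d\mu\ge0 .
\]
Taking $\varphi(r)=e^{-Mr}$ with $M>0$ gives
\[
\frac{\int F_a^+(r)e^{-Mr}\,d\mu(r)}{\int e^{-Mr}\,d\mu(r)}\le\frac1M .
\]
As $M\to\infty$ the left side tends to $F_a^+(\ul)$, so $F_a^+(\ul)\le0$. Taking $\varphi(r)=e^{Mr}$ gives $F_a^+(\uh)\ge0$. The same argument applies in state $-1$. This proves consistency.

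\emph{Individual agents.} Let $E$ be an event determined by the history before $t$, where $t\le(1-\delta)n$. In either state,
\[
\PP[E\mid t(i)=t]=\PP[E\mid t(i)\ge t]\le\PP[E]/\delta .
\]
So $\mu^i(S)\le\delta+1/n+\mu_n(S)/\delta$ for every agent $i$ and Borel set $S$, and likewise for $\nu^i$. If $\mu=\nu=\delta_{\bar r}$, all agents' beliefs therefore converge to $\delta_{\bar r}$, uniformly in $i$. By (S), the majority rule is eventually every agent's unique best response.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hidden}]
Each game is finite, so BNE exist. By compactness, so do limit equilibria.

(b) If $\lambda\le\lambda^*$, then $F\ge0$ on $[0,1/2]$. Lemmas~\ref{lem:rigid} and~\ref{lem:limit} show that every limit of average rules is $a^{\maj}$. The majority rule is the only strategy with this rule.

(a) If uniqueness fails, there is a sequence of BNE with $n\to\infty$ and $p\to1/2$ in each of which some agent does not use the majority rule. Take a limit $(a,\mu,\nu)$. By (b), $a=a^{\maj}$. Since $F$ is positive below $\bar r$ and negative above it, \eqref{eq:consistent} gives $\mu=\nu=\delta_{\bar r}$. This contradicts the second part of Lemma~\ref{lem:limit}. The claim about steady states follows from Lemma~\ref{lem:drift}.

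(c) Let $a$ be the rule of a limit equilibrium. By Lemma~\ref{lem:limit} it belongs to a consistent triple. We claim that, in some state $\omega$, there is $w\in(0,1/2)$ with $F_a^\omega(w)\le0$. If $a=a^{\maj}$, take $w=\hat r$. Otherwise use Lemma~\ref{lem:rigid} and \eqref{eq:consistent}. Either $F_a^\omega$ is negative somewhere in $(0,1/2)$, or $w$ is a local minimum at which $F_a^\omega$ and its derivative vanish. In both cases Lemma~\ref{lem:trap} applies at a point below $1/2$. Since $r_t$ converges to one of finitely many zeros by Lemma~\ref{lem:drift}, there is a strictly misleading steady state.

Now suppose \eqref{eq:fraction} fails. Then along some sequence of BNE with $n\to\infty$ and $p\to1/2$, its left side tends to zero. A limit $(a,\mu,\nu)$ then has $\ul,\vl\ge\theta>\hat r$. Since $F>0$ on $(\hat r,\bar r)$, Lemma~\ref{lem:rigid} gives $a=a^{\maj}$, and \eqref{eq:consistent} gives $\mu=\nu=\delta_{\bar r}$. By Lemma~\ref{lem:limit}, far along the subsequence all agents use the majority rule. Given the state, the process is then an initial segment of one fixed infinite process. By Lemma~\ref{lem:trap}, that process eventually stays below $\hat r$ with positive probability. So the left side of \eqref{eq:fraction} does not tend to zero, a contradiction.
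\end{proof}

\subsection{General Arrivals}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The state-symmetric profiles form a compact convex set in the product topology. Each agent's payoff is continuous, because with probability arbitrarily close to one her predecessors all belong to a fixed finite set. At a state-symmetric profile $\mu^i=\nu^i$, so she has a state-symmetric best response. The Kakutani--Fan--Glicksberg theorem gives an equilibrium.

Fix a state-symmetric equilibrium. Then $\mu^i=\nu^i$ and $F^+_{a^i}=F^-_{a^i}=:F_{a^i}$ for all $i$, and we may condition on $\omega=1$. Since the order is a bijection, $t(i)\to\infty$ as $i\to\infty$, and any finite set of agents has acted by some finite time. We apply Lemmas~\ref{lem:drift} and~\ref{lem:trap} conditionally on the order.

Let $w$ be the largest number such that $\liminf r_t\ge w$ almost surely. By \eqref{eq:range}, $w\in(0,1)$, and every weak limit point of $(\mu^i)$ is supported in $[w,1-\beta(1-q)]$.

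\smallskip\noindent\textbf{Step 1:} $F(w)\le0$.

Let $(a,\mu)$ be any limit point of $(a^i,\mu^i)$. Condition \eqref{eq:br} is closed, so $a$ is a best response to $(\mu,\mu)$. Also $F_a^+=F_a^-$. Lemma~\ref{lem:compare} with $u=v=w$ and $b=a^{\maj}$ gives $F^+_a(w)\ge F(w)$. Thus $\liminf_iF_{a^i}(w)\ge F(w)$.

Suppose $F(w)>0$. By the common Lipschitz bound, there is $\delta>0$ such that $F_{a^i}\ge F(w)/4$ on $[w-\delta,w+\delta]$ for all but finitely many $i$. Lemma~\ref{lem:drift} then gives $\liminf r_t\ge w+\delta$ almost surely. This contradicts the definition of $w$.

\smallskip\noindent\textbf{Step 2:} If $w\ge\bar r$, all but finitely many agents use the majority rule.

Otherwise, take a limit point of the beliefs of the agents who do not. It is supported in $(q,1)$. The strict inequalities in (S) then hold for some of those agents, a contradiction.

\smallskip\noindent\textbf{Step 3:} Proof of (a).

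If $\lambda<\lambda^*$, then $F>0$ on $[0,\bar r)$, so $w\ge\bar r$ by Step 1. Step 2 and Lemma~\ref{lem:drift} give the result.

\smallskip\noindent\textbf{Step 4:} Proof of (b).

Let $\lambda\ge\lambda^*$. By Step 1, either $w\le\hat r$ or $w\ge\bar r$. The latter is impossible, since Step 2 and Lemma~\ref{lem:trap} would then give $w\le\hat r$. So $\liminf r_t<1/2$ with positive probability.

It remains to prove the dichotomy. We use the mirror argument of DH (their Lemma 3). All but at most two agents have a position beyond the second with positive probability. For such an agent, every observation has positive probability in both states. Her rule $a$ therefore satisfies $a_{k,1}\ge a_{k,-1}$. Since $\mu^i=\nu^i$, it also agrees with $a^{\maj}$ at $k=K/2$. State symmetry and \eqref{eq:diff} give
\begin{multline*}
F_a(r)-F(r)=\sum_{1\le k<K/2}\frac{\alpha\Delta_k}{C}\Bigl[P_k(r)\bigl(qa_{k,1}+(1-q)a_{k,-1}\bigr)\\
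-P_k(1-r)\bigl((1-q)a_{k,1}+qa_{k,-1}\bigr)\Bigr].
\end{multline*}
For $r\le1/2$ we have $P_k(r)\ge P_k(1-r)$ in each term, so the sum is nonnegative.

Hence, for each small $\delta>0$, there is $\delta'>0$ such that the drifts of all these agents are uniformly positive on $[\hat r+\delta,1/2+\delta']$. By Lemma~\ref{lem:drift}, almost surely $\limsup r_t\le\hat r+\delta$ or $\liminf r_t>1/2$. Let $\delta\to0$ along a sequence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:known}]
Fix a position $t$, pure strategies for the earlier agents, and an observation $(k,s)$. Let $\pi^\omega(q)$ be the probability of drawing $k$ positive signals in position $t$ in state $\omega$. This is a polynomial in $q$. It is positive for $q\in(1/2,1)$, because the seeds can contain both realizations.

If the seed law does not depend on $q$, then $\pi^\omega(1)>0$. If the seeds have precision $q$, then $\pi^\omega(q)$ is of exact order $1-q$ as $q\to1$: a mixed sample requires a wrong signal in the pool, and one wrong seed makes it possible. In both cases $\pi^+/\pi^-$ has a finite positive limit as $q\to1$. So the rational function $\Lambda^s\pi^+/\pi^-$ is not identically one, and the agent is indifferent for only finitely many $q$.

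There are countably many choices of position, pure strategies and observation. For $q$ outside a countable set, induction on $t$ shows that every agent has a unique best response, which is pure. The equilibrium is therefore unique. It is state-symmetric by the existence part of Theorem~\ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cycle}]
Here $A(r)=3r^2-2r^3$, and $\alpha\le1/2$ for every $\lambda\le1$. So $F'\le-1/4$. Since $F(1/2)>0$, we have $\lambda^*=\infty$.

Let $\lambda=1$. Let $a^-$ be the rule that endorses a positive signal exactly when $k=3$, or $k=2$ and $s=1$. Its mirror image $a^+$ endorses a positive signal exactly when $k\ge2$, or $k=1$ and $s=1$.

\smallskip\noindent\textbf{Step 1:} Each rule is the strict best response to the steady state of the other.

Let $y$ be the probability that a draw is positive, and let $\rho=\PP[s=1\mid\omega]$. Under $a^-$, the drift of $y$ is $G_\rho(y)/2$, where $G_\rho(y)=\rho+3\rho y^2(1-y)+y^3-2y$. Explicitly,
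\[
G_{0.6}(y)=0.6-2y+1.8y^2-0.8y^3,\qquad G_{0.4}(y)=0.4-2y+1.2y^2-0.2y^3 .
\]
Both are strictly decreasing on $[0,1]$. Direct evaluation gives
\[
G_{0.6}(0.44)>0>G_{0.6}(0.45),\qquad G_{0.4}(0.23)>0>G_{0.4}(0.24).
\]
Call their zeros $u^*\in(0.44,0.45)$ and $y^*\in(0.23,0.24)$. By Lemma~\ref{lem:drift}, if everyone eventually uses $a^-$, then $r_t\to u^*$ in state $1$ and $r_t\to1-y^*$ in state $-1$. Under $a^+$ the two limits are exchanged.

Both $u^*(1-u^*)^2$ and $y^*(1-y^*)^2$ lie in $(0.136,0.139)$. Also $(u^*)^2(1-u^*)>0.108$ and $(y^*)^2(1-y^*)<0.044$. Since $\Lambda=3/2$,
\[
\Lambda^{-1}<\frac{P_1(u^*)}{P_1(y^*)}<\Lambda<\frac{P_2(u^*)}{P_2(y^*)} .
\]
So $a^+$ is the strict best response to the steady state of $a^-$, and the converse holds by symmetry. By continuity there is $\epsilon\in(0,0.01)$ such that these remain the unique best responses whenever, in each state, the agent assigns probability at least $1-2\epsilon$ to accuracy being within $2\epsilon$ of that steady state.

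\smallskip\noindent\textbf{Step 2:} The arrival law.

We divide the positions into consecutive finite intervals, in the order
\[
I_1,\ I_2,\ J_1,\ I_3,\ J_2,\ I_4,\ J_3,\ \dots
\]
The agents are divided into cohorts. Cohort $j$ fills the positions $I_j\cup J_j$ in uniformly random order. Its members use $a^-$ if $j$ is odd and $a^+$ if $j$ is even.

Let $I_1=\{1\}$. Given the intervals before $I_{j+1}$, set $|J_j|=\lceil|I_j|/\epsilon\rceil$. Then choose the last position $T_j$ of $I_{j+1}$ so large that $T_j\ge|J_j|/\epsilon$ and that, in each state, $r_{T_j}$ is within $\epsilon$ of the steady state of cohort $j+1$'s rule with probability at least $1-\epsilon2^{-j}$. This is possible by the convergence in Step 1.

The agent in position $t$ changes sampling accuracy by at most $1/t$. So accuracy moves by at most $\epsilon$ during $J_j$. A member of cohort $j$ is in $J_j$ with probability at least $1-\epsilon$. In each state, she therefore assigns probability at least $1-2\epsilon$ to accuracy being within $2\epsilon$ of the steady state of the opposite rule. By Step 1 her own rule is her unique best response, so the profile is an equilibrium.

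By the Borel--Cantelli lemma, almost surely $r_{T_j}$ is, for all large $j$, alternately within $\epsilon$ of $u^*<0.45$ and within $\epsilon$ of $1-y^*>0.76$. The result follows.
\end{proof}

\end{document}
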